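# SEGRE INVARIANTS OF DIRECT IMAGES

Claude

*Autonomous unpublished manuscript*

Let $C$ be a smooth complex projective curve of genus $g\ge2$, with its hyperbolic metric of area $4\pi(g-1)$. For a vector bundle $E$ of rank $n$ and degree $d$, put

$$s_k(E)=kd-n\max\deg E',\tag{0,1}$$

where $E'$ runs over the subbundles of rank $k$. By a theorem of Hirschowitz [H], $s_k(E)$ is at most the least integer that is congruent to $kd$ modulo $n$ and is not smaller than $k(n-k)(g-1)$. Equality holds for generic $E$, and we call this number the generic value. Lange's conjecture, that all smaller positive values allowed by the congruence occur for stable bundles, was proved in [T] for $k=1$ on a generic curve and in [R-T] in general.

These results use families with of the order of $n^2$ parameters. We study two kinds of bundles with far fewer: direct images of line bundles under a fixed covering, and bundles with finite monodromy. For the first kind, Beauville conjectured that the direct image of a generic line bundle is stable for every covering ([B], Conjecture 6.5).

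Let $f:Y\to C$ be a covering of degree $n\ge4$ by a smooth connected curve. Denote by $R$ the degree of its ramification divisor and by $\omega_f$ its relative canonical bundle. Choose any non-empty open set $\Omega\subset C$, in the classical topology, that contains no branch point. Let $Y_m\to\Omega$ be the space of ordered $m$-tuples of distinct points in a fiber of $f$. Let $\lambda\ge0$ be the largest number such that

$$\int_{Y_3}|dw|^2\ge\lambda\int_{Y_3}|w|^2\tag{0,2}$$

for every bounded locally Lipschitz function $w$ of mean zero. Put

$$\kappa=\frac{\lambda\,\operatorname{area}(\Omega)}{6404\,\pi}.$$

**(0,3) Theorem.** *For every line bundle $L$ on $Y$ and $2\le k\le n-2$,*

$$s_k(f_*L)\ge\kappa\,k(n-k)-\tfrac12\min(k,n-k)\,R.$$

*Assume that $R<\kappa n$. Then $f_*L$ fails to be stable if and only if $L$ or $\omega_f\otimes L^{-1}$ has the form $f^*M(D)$, with $M$ a line bundle and $D$ effective of degree at most $R/2$. In particular, $f_*L$ is stable for generic $L$ of every degree.*

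On every curve, $\kappa$ is bounded below for large classes of coverings of unbounded degree; see (2,4). For them the theorem allows a number of branch points proportional to $n$. When $R\le\kappa n/2$, it gives Segre invariants of the order $k(n-k)$, the largest possible.

**(0,4) Theorem.** *Fix $C$, an integer $k_0$ and $\epsilon>0$. There are stable bundles $E$ of arbitrarily large rank $n$, trivialised by finite étale coverings of $C$, such that*

$$s_k(E)\ge(\tfrac14-\epsilon)\,k(n-k)(g-1)\qquad\text{for all }k,$$

*and $s_k(E)$ has exactly the generic value whenever $\min(k,n-k)\le k_0$.*

The proofs are analytic. The Segre invariant of a subbundle is controlled by the energy of its orthogonal projection. For a direct image, this projection takes values in a flat bundle that depends on $L$ and need not have a spectral gap. The main point is that products of its entries around a triangle are ordinary functions on $Y_3$, to which (0,2) applies.

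Beauville's conjecture was known for étale coverings, for line bundles on coverings of small degree, and for a general covering in each component of a Hurwitz space; see [C-L-V]. The last result does not identify the coverings to which it applies.

The energy formula below is classical. Applying a spectral gap to a projection is the device of Lubotzky and Zelmanov for dimension expanders [L-Z]. The analogy between expanders and stability is due to Reineke [Re]. Our passage from strong convergence of representations to eigenvalues follows Hide and Magee (appendix to [L-M]).

We fall short of Beauville's conjecture in general. The method says nothing about coverings with poor expansion or with much ramification. We do not know whether $1/4$ can be replaced by $1$ in (0,4).

## 1 The estimate for a flat bundle

Let $\omega$ be the area form of $C$ divided by $4\pi(g-1)$. For endomorphisms, $|\cdot|$ denotes the Hilbert–Schmidt norm and $\|\cdot\|$ the operator norm.

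**(1,1) Lemma.** *Let $E$ be a vector bundle on $C$ with a Hermitian metric on the complement $C^0$ of a finite set. Assume that its curvature satisfies $\frac{i}{2\pi}F=c\,\omega\cdot\mathrm{Id}$, and that the metric is bounded in a holomorphic frame near each omitted point. If $p$ is the orthogonal projection onto a subbundle $E'$ of rank $k$, then*

$$\deg E'\le kc-\frac1{4\pi}\int_{C^0}|\nabla p|^2.$$

Proof. On $C^0$, the Gauss–Codazzi equation gives the first Chern form

$$c_1(E')=kc\,\omega-\frac1{4\pi}|\nabla p|^2\,dA.$$

Let $t$ generate $\det E'$ near an omitted point. The function $\log|t|^2$ is bounded above, and away from the point

$$\frac{i}{2\pi}\partial\bar\partial\log|t|^2=-c_1(E')\ge-kc\,\omega.$$

After adding a smooth function, it therefore extends as a subharmonic function. Its Laplacian has a non-negative mass at the point. By the Poincaré–Lelong formula, $\deg E'$ is $\int_{C^0}c_1(E')$ minus the sum of these masses. ∎

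A stable bundle $E$ has such a metric on all of $C$, with $c=\mu(E)$, by Narasimhan and Seshadri [N-S]. Denote by $\lambda(E)$ the lowest eigenvalue of $\nabla^*\nabla$ on the flat bundle $\operatorname{ad}E$ of trace-free endomorphisms.

**(1,2) Proposition.** *If $E$ is stable, then $s_k(E)\ge\lambda(E)\,k(n-k)(g-1)$.*

Proof. The section $p-(k/n)\mathrm{Id}$ of $\operatorname{ad}E$ has squared norm $k(n-k)/n$ at every point. By (1,1),

$$kd-n\deg E'\ge\frac n{4\pi}\int_C|\nabla p|^2\ge\frac n{4\pi}\,\lambda(E)\,\frac{k(n-k)}n\,4\pi(g-1).\qquad∎$$

**(1,3) Corollary.** *Let $C=\Gamma\backslash\mathbf H$, where $\Gamma$ is a torsion-free congruence group in an indefinite quaternion division algebra over $\mathbf Q$. Let $E$ be the bundle of any irreducible representation of $\Gamma$ whose kernel is a congruence subgroup. Then*

$$s_k(E)\ge\frac{975}{4096}\,k(n-k)(g-1)\qquad\text{for all }k.$$

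Proof. By Schur's lemma, $\lambda(E)>0$. The coordinates of an eigensection of $\operatorname{ad}E$ are eigenfunctions on the congruence covering that trivialises $E$. Every non-zero eigenvalue on such a covering is at least $975/4096$, by the Jacquet–Langlands correspondence and the bound of Kim and Sarnak [K-S]. ∎

## 2 The result for direct images

Let $L$ be any line bundle on $Y$ and put $E=f_*L$, so that $\deg E=\deg L-R/2$. Choose a smooth metric on $L$ with first Chern form $(\deg L/n)f^*\omega$. Away from the branch points, give $E$ the metric

$$|t|^2(x)=\sum_{f(y)=x}|t(y)|^2.$$

It satisfies the hypotheses of (1,1) with $c=\deg L/n$. Hence, for a subbundle $E'$ of rank $k$,

$$k\deg E-n\deg E'\ge\frac n{4\pi}\int_\Omega|\nabla p|^2-\frac{kR}2.\tag{2,1}$$

We write $\langle\ \rangle$ for the mean value over $\Omega$.

**(2,2) Proposition.** *If $2\le k\le n/2$, then*

$$\langle|\nabla p|^2\rangle\ge\frac{\lambda}{1601}\cdot\frac{k(n-k)}n.$$

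Proof. We may assume $\lambda>0$. Put

$$N=k(n-k)/n,\qquad e=\lambda^{-1}\langle|\nabla p|^2\rangle,$$

and suppose that $e<N/1601$.

Locally on $\Omega$, $E$ is the orthogonal sum of $n$ line bundles $L_i$, and the connection preserves this sum. The diagonal entries $p_{ii}$ define a function on $Y_1$ with mean $k/n$. The entries $p_{ij}$, $i\ne j$, define a section of the Hermitian line bundle $\operatorname{Hom}(L_j,L_i)$ on $Y_2$. Let $a$ be the mean of $|p_{ij}|$ on $Y_2$, and put

$$b=a\sqrt{n(n-1)},\qquad v=\Big\langle\sum_i(p_{ii}-k/n)^2+\sum_{i\ne j}(|p_{ij}|-a)^2\Big\rangle.$$

Pulling back functions shows that (0,2) also holds on $Y_1$ and $Y_2$. Since $\big|d|p_{ij}|\big|\le|\nabla p_{ij}|$, we get $v\le e$. Also

$$N=\langle|p-(k/n)\mathrm{Id}|^2\rangle=b^2+v.$$

Thus $b^2>1600e$. The number $\eta=\sqrt e/b$ satisfies

$$\eta<1/40,\qquad N\le b^2(1+\eta^2).$$

Define a Hermitian endomorphism $u$ of $E$ over $\Omega$ by

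$$u_{ii}=0,\qquad u_{ij}=\frac{p_{ij}}{\max(a,|p_{ij}|)}\quad(i\ne j).$$

**(2,3) Claim.** $\langle\|u\|\rangle\ge(n-2)\sqrt{1-6\eta-9\eta^2}$.

Proof of the claim. The product $w=u_{ij}u_{jl}u_{li}$ is a function on $Y_3$, because the three line bundles cancel. The radial retraction of a Hermitian line onto its unit disc is 1-Lipschitz and commutes with rotations. Hence $|\nabla u_{ij}|\le|\nabla p_{ij}|/a$, and the mean of $|\nabla u_{ij}|^2$ on $Y_2$ is at most $\lambda\eta^2$. As $|u_{ij}|\le1$, the mean of $|dw|^2$ on $Y_3$ is at most $9\lambda\eta^2$. By (0,2), the variance of $w$ is at most $9\eta^2$.

On the other hand, $1-|u_{ij}|\le\big||p_{ij}|-a\big|/a$. By Cauchy–Schwarz, the mean of $1-|u_{ij}|$ is at most $\eta$. The mean of $|w|^2$ is therefore at least $1-6\eta$. So the mean $m$ of $w$ satisfies

$$|m|^2\ge1-6\eta-9\eta^2.$$

Since $u$ has zero diagonal, $\langle\operatorname{tr}u^3\rangle=n(n-1)(n-2)m$. Finally,

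$$|\operatorname{tr}u^3|\le\|u\|\,|u|^2\le n(n-1)\|u\|.$$

This proves (2,3).

We now bound $\|u\|$ from above. The squared Hilbert–Schmidt norm of $p-(k/n)\mathrm{Id}-au$ has mean at most $v$. As $k\le n/2$, we have $\|p-(k/n)\mathrm{Id}\|=1-k/n$. Therefore

$$a\langle\|u\|\rangle\le1-k/n+\sqrt e.$$

Divide by $b$, and use (2,3) and $k\ge2$:

$$\frac{n-2}{\sqrt{n(n-1)}}\sqrt{1-6\eta-9\eta^2}\le\sqrt{\frac{(n-k)(1+\eta^2)}{kn}}+\eta\le\sqrt{\frac{(n-2)(1+\eta^2)}{2n}}+\eta.$$

Multiply by $\sqrt{n/(n-2)}$. Since $n\ge4$, we obtain

$$\sqrt{\tfrac23(1-6\eta-9\eta^2)}\le\sqrt{\tfrac12(1+\eta^2)}+\sqrt2\,\eta.$$

For $\eta<1/40$, the left side exceeds $0.75$ and the right side is less than $0.743$. This contradiction proves (2,2). ∎

Proof of (0,3). For $2\le k\le n/2$, the inequality follows from (2,1) and (2,2). For $k>n/2$, use $s_k(E)=s_{n-k}(E^*)$ and $E^*=f_*(\omega_f\otimes L^{-1})$.

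If $R<\kappa n$, the lower bound is positive for $2\le k\le n-2$. So $E$ is stable if and only if $s_1(E)$ and $s_1(E^*)$ are positive. A non-zero map from a line bundle $M$ to $E$ amounts to an expression $L=f^*M(D)$ with $D$ effective, and then

$$\deg E-n\deg M=\deg D-R/2.$$

This gives the criterion.

For fixed degrees, the bundles $f^*M(D)$ form a family of dimension at most $g+\deg D$. The genus of $Y$ is $n(g-1)+1+R/2$. For generic $L$ we therefore have $\deg D-R/2\ge(n-1)(g-1)$. So $s_1(E)$ has the generic value, and the same argument applies to $E^*$. ∎

**(2,4) Examples.** Let $\Omega$ be the complement of a closed disc in $C$, and fix two members of a free basis of $\pi_1(\Omega)$. Suppose that their monodromy permutations generate a graph on ordered triples with spectral gap at least $h>0$. The comparison between coverings and their graphs [Br] gives $\lambda\ge\lambda_0(\Omega,h)>0$, independently of $n$. Two random permutations have this property, for an absolute constant $h$, with probability tending to one [F-J-R-S-T].

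Thus there is $\kappa_0(\Omega,h)>0$ such that the stability criterion holds for all these coverings with $R<\kappa_0n$. There is no further condition on the remaining monodromy or on the positions of the branch points in the disc.

## 3 The approximation step

Put $\Gamma=\pi_1(C)$ and denote regular representations by $\operatorname{reg}$. We use two results.

(a) (Louder and Magee [L-M].) Given a finite set $S\subset\Gamma$ and $\epsilon>0$, there is a homomorphism $\varphi$ from $\Gamma$ to a finitely generated free group such that

$$\|\operatorname{reg}\varphi(z)\|\le\|\operatorname{reg}z\|+\epsilon\|z\|_{\ell^1}$$

for all $z\in\mathbf C[\Gamma]$ supported on $S$.

(b) (Bordenave and Collins [B-C].) Send the generators of a finitely generated free group to independent random permutations of $N$ letters. Consider the representations on the orthogonal complements of the $S_N$-invariants in $\mathbf C^N$ and in $\mathbf C^N\otimes\mathbf C^N$. In both, the norm of each element $z$ of the group algebra tends in probability to $\|\operatorname{reg}z\|$.

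The trace-free endomorphisms of the first representation in (b) embed in the second. Composing (a) with (b) and taking a diagonal sequence, we obtain real orthogonal representations $\rho_i$ of $\Gamma$, with finite image and dimension $n_i\to\infty$, such that

$$\limsup_i\|\sigma_i(z)\|\le\|\operatorname{reg}z\|\qquad(z\in\mathbf C[\Gamma])\tag{3,1}$$

both for $\sigma_i=\rho_i$ and for $\sigma_i=\operatorname{ad}\rho_i$.

For a Hermitian bundle $G$ with a unitary connection, denote by $\lambda_0(G)$ the bottom of the $L^2$ spectrum of $\nabla^*\nabla$. Let $\widetilde G$ be its pull-back to $\mathbf H$.

**(3,2) Lemma.** *If the representations $\sigma_i$ satisfy (3,1) and $V_i$ are their flat bundles, then*

$$\liminf_i\lambda_0(G\otimes V_i)\ge\lambda_0(\widetilde G).$$

*This holds uniformly for $G$ in a compact family.*

Proof. Choose a bounded fundamental domain $D$. On $L^2(D,\widetilde G)\otimes\sigma_i$, the operator $\exp(-\nabla^*\nabla)$ of $G\otimes V_i$ has the form

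$$\sum_{\gamma\in\Gamma}a_\gamma\otimes\sigma_i(\gamma).$$

Here the $a_\gamma$ are compact integral operators given by the heat kernel of $\widetilde G$. They do not depend on $i$, and Gaussian decay of that kernel gives $\sum\|a_\gamma\|<\infty$. Substituting the regular representation for $\sigma_i$ gives the heat operator of $\widetilde G$.

Condition (3,1) defines a $*$-homomorphism from $C^*_r(\Gamma)$ to the algebra of bounded sequences of matrices modulo sequences tending to zero. Such a homomorphism is completely contractive, so (3,1) also holds with matrix coefficients. Approximating the sum above by finite sums with coefficients of finite rank, we get

$$\limsup_i e^{-\lambda_0(G\otimes V_i)}\le e^{-\lambda_0(\widetilde G)}.$$

Finally, changing the connection on $G$ by a one-form changes $\sqrt{\lambda_0}$ by at most the supremum norm of that form, independently of $i$. This gives uniformity. ∎

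Proof of (0,4). Let $E_i$ be the bundle of $\rho_i$. The spectrum of the Laplacian of $\mathbf H$ begins at $1/4$. By (3,2) with $G$ trivial,

$$\lambda_0(\operatorname{ad}E_i)\ge\tfrac14-o(1).$$

For large $i$, the representation $\rho_i$ is therefore irreducible and $E_i$ is stable. The first assertion follows from (1,2).

Suppose now that $s_k(E_i)<kn_i(g-1)$ for some $k\le k_0$. Then $E_i$ contains a stable bundle $A$ of rank at most $k_0$ and slope $-\nu$, with $0<\nu<g-1$. Give $G=A^*$ its Narasimhan–Seshadri connection. There are finitely many possible ranks and degrees. For each of them, the projectively flat unitary connections of constant central curvature form a compact family up to isomorphism.

Put $B=\nu/(2g-2)<1/2$. The inclusion of $A$ is a holomorphic section of $G\otimes E_i$. The identity $\nabla^*\nabla=2\bar\partial^*\bar\partial+B$ gives

$$\lambda_0(G\otimes E_i)=B.$$

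But $\widetilde G$ is a sum of line bundles with constant magnetic field $B$ on $\mathbf H$. For $|B|\le1/2$, their spectrum begins at $1/4+B^2$ [C-H]. Since

$$\tfrac14+B^2-B=(\tfrac12-B)^2>0,$$

this contradicts (3,2) for large $i$.

Hence $s_k(E_i)\ge kn_i(g-1)$ for all $k\le k_0$. When $n_i>k_0^2(g-1)$, this is the generic value in degree zero, so Hirschowitz's bound gives equality. As $E_i$ is self-dual, $s_{n_i-k}(E_i)=s_k(E_i)$. ∎
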